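\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\title{Sharp Injectivity of the Double Fibration Transform\\
for Flag Domains of Classical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\s}{\mathfrak s}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\MD}{\mathcal M_D}
\newcommand{\Fl}{\mathrm{Fl}}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a flag domain of a simple group $G_0$, with base cycle $C_0$ of
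dimension $q$ and cycle space $\MD$. Huckleberry and Wolf proved that the
double fibration transform $\cP:H^q(D;\cO(\E))\to H^0(\MD;\cO(\E'))$ is
injective for sufficiently negative homogeneous bundles $\E$. For $SU(a,b)$,
$Sp(a,b)$, $SO^*(2k)$, $SL_k(\C)$ and $SL_k(\mathbb H)$ we obtain the optimal
statement: if $\E$ is irreducible on $C_0$, then $\cP$ is injective as soon as
$\E'\ne0$. That statement is shown to fail in each of the other five classical
families. There a small twist, bounded independently of the rank and of $D$,
restores injectivity. The proof uses self--dual lattices over affine
Bott--Samelson varieties.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected complex semisimple group, $G_0\subset G$ a noncompact
simple real form, and $D$ an open $G_0$--orbit in a flag manifold $Z=G/Q$. A
maximal compact subgroup $K_0$, with complexification $K$, has exactly one
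complex orbit $C_0=K/Q_K$ in $D$. Put $q=\dim_\C C_0$. The $G$--translates of
$C_0$ that can be reached by moving it inside $D$ form the cycle space $\MD$.
If $\E\to D$ is a $G_0$--homogeneous holomorphic vector bundle, restriction of
cohomology classes to cycles defines the double fibration transform
\[
\cP:H^q(D;\cO(\E))\to H^0(\MD;\cO(\E')),
\]
where $\E'$ has fiber $H^q(C;\cO(\E|_C))$ at $C$. Huckleberry and Wolf
\cite{HW} proved that $\cP$ is injective provided that
\begin{equation}\label{hw}
H^p(C_0;\Omega^r_\mu(\E)|_{C_0})=0\quad\text{for all }p<q,\ r\ge1 .
\end{equation}
Here $\mu$ is the projection of the incidence space to $D$.

The negativity that (\ref{hw}) demands grows with the group. For example, let
$G_0=SU(a,b)$, $a\ge2$, and let $D$ be the set of positive lines in
$\C^{a+b}$, so that $C_0=\mathbb P_{a-1}$. For $\E=\cO(-a-k)$ we have
$\E'\ne0$ when $k\ge0$, while (\ref{hw}) requires $k\ge b-1$.

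In general the fiber of $\E'$ is dual to $H^0(C_0;\F)$, where
\[
\F:=\E^*|_{C_0}\otimes\omega_{C_0}.
\]
When $\F$ is irreducible, the most one could hope for is that $\cP$ be injective
whenever $\F$ has a section. We determine the classical families for which
this is true.

Label the irreducible homogeneous bundles $\F_\lambda\to C_0$ by weights that
are dominant for the Levi factor of $Q_K$, in such a way that $\F_\lambda$ has
sections exactly when $\lambda$ is dominant for $K$. Call $\lambda$
{\em $c$--positive} if $\langle\lambda,\alpha^\vee\rangle\ge c$ for all simple
roots $\alpha$ of $K$ outside that Levi factor. Call a homogeneous bundle
$c$--positive if the weights of all its irreducible constituents are. For a
line bundle, $0$--positive means that there is a nonzero section and
$1$--positive means ample.

Our main result, Theorem \ref{main}, is that {\em on every flag domain, $\cP$
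is injective whenever $\F$ is $c(G_0)$--positive}. The constant depends only on
the family to which $G_0$ locally belongs:
\begin{equation}\label{constants}
\begin{array}{l|c}
G_0&c(G_0)\\ \hline
SU(a,b),\ Sp(a,b),\ SO^*(2k),\ SL_k(\C),\ SL_k(\mathbb H)&0\\
Sp_{2k}(\C)&1\\
Sp_{2k}(\R)&2\\
SO(a,b),\ SO_k(\C)&3\\
SL_k(\R)&5\\
\text{exceptional}&57
\end{array}
\end{equation}
Theorem \ref{irred} gives a finer condition for the classical groups. The first
line is optimal, since an irreducible $\F$ that is not $0$--positive has
$\E'=0$. In each of the other five classical families there are line bundles
for which $\cP$ is neither zero nor injective (Theorem \ref{counter}), so the
second line is optimal as well. We do not know whether $2$, $3$ and $5$ can be
replaced by $1$. The last line is only a crude application of Bott's theorem,
included to show that a single constant serves for all groups.

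For measurable $D$, injectivity is also known in the good range, where the
cohomology is an irreducible representation (see \cite{Wo}). In the example
above that range again requires $k\ge b-1$. Outside it, particular domains and
bundles have been treated by direct calculation; see, e.g., \cite{No},
\cite{EW} and \cite{Se}.

We reduce the problem to the generation of sections on the conormal bundle of
$C_0$. For cotangent bundles of full flag manifolds such a theorem is due to
Broer \cite{Br}. For $G_0=SL_k(\C)$ the vanishing that we need is due to Kato
\cite{Ka}, and generation on cotangent bundles of partial flag manifolds to
Grantcharov \cite{Gr}. They use Lusztig's lattice embedding \cite{Lu} and
affine Bott--Samelson varieties, and our argument for $SL_k(\C)$ and $SU(a,b)$
is an adaptation of theirs. Related vanishing theorems for cyclic quivers are
in \cite{FI} and \cite{Hu}. The main new work concerns the eight families that
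involve a bilinear form. Lusztig's embedding has been used in the presence of
forms, for other purposes, by Chen and Yi \cite{CY}, and Lemma \ref{canonical}
is an affine relative of the comparison between $2\rho_K$ and $\rho_G$ used in
\cite{HT}.

The reduction is made in \S2, and in \S3 the conormal bundle is described by
matrices. In \S4 we prove vanishing and extension theorems for varieties of
self--dual lattices. These yield injectivity in \S5. The counterexamples are
in \S6.

\section{Reduction to the Conormal Bundle}

Let $\mu$ and $\nu$ be the projections of the incidence space to $D$ and
$\MD$. We take from \cite{HW} (see also \cite{FHW}) that $\MD$ is Stein and
that the fibers of $\mu$ are contractible. By \cite{Bu} the relative de Rham
complex then gives a spectral sequence
\begin{equation}\label{ss}
E_1^{r,p}=H^0(\MD;R^p\nu_*\Omega^r_\mu(\E))\ \Longrightarrow\
H^{r+p}(D;\cO(\E)),
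\end{equation}
and $\cP$ is the edge map to $E_1^{0,q}$. The Lie algebra $\mathfrak g$ acts
on $\E$ and is transitive on $\MD$. So the direct images are vector bundles,
with typical fiber $H^p(C_0;\Omega^r_\mu(\E)|_{C_0})$.

Let $\mathfrak g=\mathfrak k\oplus\s$ be the decomposition under the Cartan
involution $\theta$. Let $N$ be the normal bundle of $C_0$ and $M$ the kernel
of the surjection $\s\otimes\cO\to N$. We take the base point of $Z$ in $C_0$
and write $\mathfrak u$ for the nilradical of $\mathfrak q$. The Killing form
identifies the total space of $N^*$ with
\[
Y=K\times_{Q_K}V\ \subset\ C_0\times\s,\qquad V=\mathfrak u\cap\s .
\]
A bundle on $C_0$ and its pull--back to $Y$ are denoted by the same letter.
Cohomology on $Y$ is algebraic.

\begin{defn}
$\F$ is {\em acyclic} if $H^i(Y;\F)=0$ for $i>0$. It is {\em good} if in
addition $H^0(C_0;\F)$ generates the $\C[\s]$--module $H^0(Y;\F)$.
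\end{defn}

Both properties are preserved by extensions. Neither is affected by tensoring
with a nonzero vector space.

\begin{prop}\label{reduction}
If $\F$ is good, then
\begin{equation}\label{diagonal}
H^j(C_0;\wedge^rM\otimes\F)=0\quad\text{for } j\ge r,\ (j,r)\ne(0,0).
\end{equation}
If {\rm(\ref{diagonal})} holds, then $H^p(D;\cO(\E))=0$ for $p<q$ and $\cP$ is
injective.
\end{prop}

\begin{proof}
By \cite[Theorem 5.1.2]{We} there is a minimal complex of graded free
$\C[\s]$--modules
\[
\mathbf F_i=\bigoplus_jH^j(C_0;\wedge^{i+j}M\otimes\F)\otimes\C[\s](-i-j)
\]
with $H_{-i}(\mathbf F_\bullet)=H^i(Y;\F)$. If $\F$ is acyclic, Nakayama's
lemma gives $\mathbf F_i=0$ for $i<0$. A basis of $\mathbf F_0$ is then a
minimal set of generators of $H^0(Y;\F)$. If these have degree $0$, we obtain
(\ref{diagonal}).

The stabilizer of $C_0$ has Lie algebra $\mathfrak k\oplus\s'$ for some
$K$--submodule $\s'\subset\s$. The fiber of $M$ is
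$\s\cap(\mathfrak k+\mathfrak q)\cong\mathfrak q/(\mathfrak q\cap\mathfrak k)$.
Hence the relative tangent bundle of $\mu$ restricts on $C_0$ to
$M/(\s'\otimes\cO)$, which is a direct summand of $M$. By Serre duality,
(\ref{diagonal}) implies that $E_1^{0,q}$ is the only term of (\ref{ss}) of
total degree at most $q$ that can be nonzero.
\end{proof}

\section{A Matrix Description of the Conormal Bundle}

Suppose that $G_0$ is classical. Its standard representation $W$, of dimension
$n$, is graded by $\mathbb Z/m$, where $m=1$ or $2$. Write $W^a$ for the graded
pieces. Up to coverings and a trace condition, $(K,\s)$ is as follows.

For $SL_k(\C)$ $(m=1)$ and $SU(a,b)$ $(m=2)$, the group $K$ consists of the
automorphisms of degree $0$ and determinant $1$, and $\s$ of the endomorphisms
of degree $1$. In the other cases $W$ has a nondegenerate form with
$\langle y,x\rangle=\varepsilon\langle x,y\rangle$ that pairs $W^a$ with
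$W^{\tau-a}$. Then $K$ is the connected group of graded isometries, and $\s$
consists of the $\xi$ of degree $1$ with
$\langle\xi x,y\rangle=\delta\langle x,\xi y\rangle$. Put
$\varepsilon_0=\varepsilon\delta^\tau$ and
$\varepsilon_1=\varepsilon_0\delta^m$. The last column of the table is
explained below.
\begin{equation}\label{table}
\begin{array}{l|cccc|cc|l}
G_0&m&\tau&\varepsilon&\delta&\varepsilon_0&\varepsilon_1&\varpi\\ \hline
SL_k(\mathbb H)&1&0&-&+&-&-&\text{trivial}\\
Sp(a,b)&2&0&-&-&-&-&\text{trivial}\\
SO^*(2k)&2&1&+&-&-&-&\text{trivial}\\
Sp_{2k}(\C)&1&0&-&-&-&+&\det W_e^*\\
Sp_{2k}(\R)&2&1&-&-&+&+&\det W_e^*\\
SO_k(\C)&1&0&+&-&+&-&\det W_d^*\\
SO(a,b)&2&0&+&-&+&+&\det W_d^*\\
SL_k(\R)&1&0&+&+&+&+&\det W_d^*\otimes\det W_e^*
\end{array}
\end{equation}

\begin{lem}\label{chain}
There are graded subspaces $0=W_0\subset\dots\subset W_r=W$, with
$W_i^\perp=W_{r-i}$ if there is a form, and integers $h(i)<i$, such that $Q_K$
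is the stabilizer of the chain and
\[
V=\{\xi\in\s:\ \xi W_i\subset W_{h(i)}\ \text{ for }1\le i\le r\}.
\]
\end{lem}

\begin{proof}
Since $C_0$ is a closed $K$--orbit, $\mathfrak q$ contains a $\theta$--stable
Borel subalgebra. If $G_0$ is not complex, then $\mathfrak q$ is the stabilizer
of a flag $U_\bullet$ in $W$, self--dual when $\mathfrak g$ is orthogonal or
symplectic, and $\mathfrak u$ is defined by $\xi U_i\subset U_{i-1}$. If
$\theta$ is inner, the $U_i$ are graded and we use them. For $SL_k(\R)$ and
$SL_k(\mathbb H)$ the $U_i$ belong to a self--dual complete flag, and we use
the $U_i$ together with the $U_i^\perp$. For $SO(a,b)$ with $ab$ odd, only a
Lagrangian member $U$ can fail to be graded. Replace it by
$U\cap\theta U\subset U+\theta U$. As $\theta\xi=-\xi\theta$, the conditions on
$\xi\in\s$ that involve $U$ are equivalent to conditions on these two spaces.

If $G_0$ is complex, then $\mathfrak q=\mathfrak q_1\oplus\mathfrak q_2$, where
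the $\mathfrak q_i\subset\mathfrak k$ contain a common Borel subalgebra, and
$V=\mathfrak u_1\cap\mathfrak u_2$. Use the union of the two flags. It is a
chain unless they contain different Lagrangians $U,U'$ of an orthogonal space.
In that case name them so that the predecessor of $U'$ contains that of $U$.
Given the conditions for $U$, those for $U'$ can be expressed by $U\cap U'$ and
$U+U'$, and we replace $U'$ by these.
\end{proof}

We take each $h(i)$ minimal, so that $h$ is nondecreasing, and put $h(0)=0$.
If there is a form, let $d=\lfloor r/2\rfloor$ and let $e$ be the largest
index with $\langle VW_e,W_e\rangle=0$. Then
\begin{equation}\label{half}
h(e)\le r-e\le e,\quad\text{and the conditions with $i\le e$ define $V$.}
\end{equation}
Indeed, $h(i)<i$ gives $e\ge r/2$. The $i$--th condition says that
$\langle\xi W_i,W_j\rangle=0$, where $j=r-h(i)$. If $i>e$, then $j\le e$ by
maximality and $h(j)\le r-i$ by symmetry, so the $j$--th condition implies it.

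We regard the $W_i$ as vector bundles on $C_0$, and (\ref{table}) defines a
line bundle $\varpi$. If there is no form, we put $e=r$ and take $\varpi$
trivial.

We will also refine the chain by graded subspaces, keeping it self--dual and
keeping $V$ and the subspace $W_e$. This replaces $C_0$ and $Y$ by flag bundles
over them and preserves (\ref{half}). The space $W_d$ in (\ref{table}) is
always the largest isotropic member of the chain in use.

\section{The Method of Self--Dual Lattices}

Line bundles are now written additively. We use two standard theorems.

\smallskip\noindent
{\bf Kawamata--Viehweg} \cite[Theorem 1-2-5]{KMM}. Let $X$ be smooth and
projective over an affine variety. If $(X,\Delta)$ is klt and
$\cL-K_X-\Delta$ is relatively ample, then $H^i(X;\cL)=0$ for $i>0$.

\smallskip\noindent
{\bf Affine Borel--Weil} (Kumar, Mathieu; see \cite[Ch.~VIII]{Ku}, and
\cite{PR} for twisted groups). The Schubert varieties of a simply connected,
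possibly twisted, loop group are normal. For a globally generated line bundle
on the affine flag variety, the duals of the spaces of sections over Schubert
varieties form an increasing family, whose union is an irreducible module for
the centrally extended group. Hence every nonzero invariant space of sections
restricts onto the space of sections over each Schubert variety.

\medskip\noindent{\bf Bott--Samelson varieties.}\medskip

Let $\mathbb V=\C((u))^n$, $n\ge2$, with topological basis
$(v_i)_{i\in\mathbb Z}$ such that $uv_i=v_{i-n}$. Let $z^\circ_k$ be the
lattice spanned by the $v_i$ with $i\le k$. The affine flag variety $\Fl$
consists of the increasing chains $z=(z_k)$ of $\C[[u]]$--lattices such that
$uz_k=z_{k-n}$ and $z_k$ has dimension $k$ relative to $z^\circ_0$. On a
bounded subset of $\Fl$, the space $z_k/z^\circ_{-t}$, $t\gg0$, is a point of a
Grassmannian. Its {\em Pl\"ucker coordinates} generate a line bundle
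$\Lambda_k\cong\Lambda_{k+n}$. These $n$ bundles form the basis of
$\operatorname{Pic}\Fl$ dual to the projective lines on which only one $z_k$,
with its translates, moves. Their sum $\rho$ is ample.

The Bott--Samelson variety $X$ of a word $(k_1,\dots,k_l)$, not necessarily
reduced, consists of the sequences $z^\circ=z^{(0)},z^{(1)},\dots,z^{(l)}$ in
which $z^{(i)}$ and $z^{(i-1)}$ agree outside $k_i+n\mathbb Z$. It is a tower
of $\mathbb P_1$--bundles. The divisors $D_i=\{z^{(i)}=z^{(i-1)}\}$ come from
sections of these bundles and have normal crossings. By induction on $l$ there
is an ample $\mathbb Q$--divisor
\[
A=\sum a_iD_i,\qquad 0<a_i<1 .
\]
The $i$--th relative anticanonical bundle is
$D_i+\Lambda_{k_i}(z^{(i)})-\Lambda_{k_i}(z^{(i-1)})$. Therefore
\begin{equation}\label{KX}
-K_X=\sum D_i+\rho(z^{(l)}).
\end{equation}
A {\em Pl\"ucker bundle} is a sum of bundles $\Lambda_k(z^{(i)})$. A
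{\em Pl\"ucker monomial} is a section of it that is a product of Pl\"ucker
coordinates.

For $w$ in the affine Weyl group, let $X(w)\subset X\times\Fl$ consist of the
$(x,z)$ with $z$ in position at most $w$ relative to $z^{(l)}(x)$. This variety
is normal, and it is resolved by appending a reduced word for $w$. It contains
$X$ as the graph of $z^{(l)}$. For large $w$ it contains the product of $X$
with any prescribed bounded subset of $\Fl$.

The next lemma is known (cf.\ \cite{Ku}, \cite{LLM}). Its proof is the model for
what follows.

\begin{lem}\label{BS}
A Pl\"ucker bundle $\cL$ on $X$ has no higher cohomology, and its sections are
spanned by Pl\"ucker monomials.
\end{lem}

\begin{proof}
For vanishing use (\ref{KX}) and $\Delta=\sum D_i-A$. Next append a letter,
obtaining $X^+\supset X=D_{l+1}$. Since $X^+$ embeds in $X\times\Fl$, the class
$A+\rho(z^{(l+1)})$ is ample. The same $\Delta$ thus gives
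$H^1(X^+;\cL^+-D_{l+1})=0$ for every Pl\"ucker bundle $\cL^+$, so sections
extend from $X$ to $X^+$.

Write $\cL=\cL'+\Lambda(z^{(l)})$, where $\cL'$ involves only earlier flags.
By repeated extension and normality, a section of $\cL$ extends to a section of
$\cL'\boxtimes\Lambda$ on $X(w)$. Restrict it to the product of $X$ with a
Schubert variety containing $z^{(l)}(X)$. The K\"unneth formula, affine
Borel--Weil and induction on $l$ complete the proof.
\end{proof}

\noindent{\bf Varieties of forms.}\medskip

Fix signs $\varepsilon_0,\varepsilon_1$ and an integer $\kappa$. Let
$\mathcal B$ be the space of $\C$--bilinear forms $B$ on $\mathbb V$ that
vanish on some lattice and satisfy
\[
B(y,x)=\varepsilon_0B(x,y),\qquad B(ux,y)=\varepsilon_0\varepsilon_1B(x,uy).
\]
The reflection $k\mapsto\kappa-k$ of $\R/n\mathbb Z$ has two fixed points
$p=\kappa/2$ and $p=(\kappa+n)/2$, which we call {\em ends}. Attach to them
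the forms $B_p=B(x,y)$ and $B_p=B(x,uy)$, whose symmetry signs are
$\varepsilon_0$ and $\varepsilon_1$. An end is {\em orthogonal} or
{\em symplectic} according as its sign is $+$ or $-$.

For each orthogonal end choose an interval $[j,j']$ centered there, possibly a
point, with integer endpoints. Let $J$ be the set of integers not interior to
any $n\mathbb Z$--translate of these intervals. We require that all endpoints
lie in $J$. Put
\[
\varpi=\sum_{p\ \rm orthogonal}\Lambda_j,\qquad
\sigma=\sum_{p\ \rm symplectic}\Lambda_{\lfloor p\rfloor}.
\]
These bundles are always evaluated at the last flag. In \S5 this $\varpi$ will
be identified with that of (\ref{table}).

Let $\mathcal B(z)=\{B:B(z_k,z_{\kappa-k})=0\text{ for }k\in J\}$. Say that $z$
is {\em self--dual} for $B$ if $z_k^\perp=z_{\kappa-k}$ for all $k\in J$. Let
$\mathcal B_t$ be the space of forms that vanish on $z^\circ_t$. For $z$ in a
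given bounded set and $t'\gg t\gg0$ we have
$\mathcal B_{t'}\subset\mathcal B(z)\subset\mathcal B_{-t}$. We work in the
finite dimensional space $\mathcal B_{-t}/\mathcal B_{t'}$, with $t,t'$ large
enough for the finitely many varieties under consideration. Define
\[
\cV(X)=\{(x,B):\ \text{the last flag of $x$ is self--dual for }B\},
\]
and define $\cV(X(w))$ in the same way.

Write $B$ as the residue of a sesquilinear form with Gram matrix $H(u)$. For
$B\in\mathcal B(z)$ the order of $\det H$ is at least a constant independent of
$z$, with equality exactly when $z$ is self--dual. So $\cV(X)$ is the open
subset of the vector bundle with fibers $\mathcal B(z)/\mathcal B_{t'}$ on
which one coefficient of $\det H$ is nonzero. It is therefore smooth, and
projective over its image $\Sigma$ in the space of forms. That image is affine.

For $j<k<j'$ let $E_k$ be the divisor on which $B_p$ degenerates on $z_k/z_j$.
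Its class is $2(\Lambda_k-\Lambda_j)$. Let $E$ be the sum of all these
divisors, over the orthogonal ends.

\begin{lem}\label{canonical}
On $\cV(X)$ we have $-K=\sum D_i+\frac12E+\sigma-\varpi$. The boundary
$\Delta=\sum D_i-A+(\frac12-\eta)E$ is klt for small rational $\eta>0$.
\end{lem}

\begin{proof}
The anticanonical class is $-K_X+\det\mathcal B(z)$. First let $J=\mathbb Z$.
The coordinates on $\mathcal B(z^\circ)$ are the $B(v_i,v_{i'})$ with
$i+i'>\kappa$, taken up to interchange and up to $(i,i')\mapsto(i+n,i'-n)$.

Consider the line through $z^\circ$ on which $z_k$ moves. There our bundle is
$SL_2$--homogeneous, if we use a stable truncation, and its degree is the sum of
the weights of the coordinates. Here an index contributes $1$ if it is
$\equiv k$, contributes $-1$ if it is $\equiv k+1$, and otherwise contributes
$0$. The Weyl reflection negates weights, and it changes $i+i'$ by the weight.
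So all terms cancel except those of weight $-1$ with $i+i'=\kappa+1$, and those
of weight $-2$ with $i+i'\in\{\kappa+1,\kappa+2\}$. If
$k\not\equiv\lfloor p\rfloor$ for both ends, there is exactly one such
coordinate, and it has weight $-1$. If $k\equiv\lfloor p\rfloor$, the only
candidate is $B_p(v_{\lfloor p\rfloor+1},v_{\lfloor p\rfloor+1})$. It has
weight $-2$, and it vanishes identically if $p$ is symplectic. Thus for
$J=\mathbb Z$
\[
\rho+\det\mathcal B(z)=\sigma-\sum_{p\ \rm orthogonal}\Lambda_{\lfloor p\rfloor}.
\]
For general $J$, each interval adds the coordinates $B_p(v_i,v_{i'})$ with
$j<i\le i'$ and $i+i'\le j+j'$. Such a coordinate contributes
$\Lambda_i-\Lambda_{i-1}+\Lambda_{i'}-\Lambda_{i'-1}$ to the determinant. The
sum of these contributions is
\[
\sum_{j<k<j'}(\Lambda_k-\Lambda_j)+\Lambda_{\lfloor p\rfloor}-\Lambda_j .
\]
Together with (\ref{KX}) this proves the formula.

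Locally on $X$, the entries of the forms $B_p$ on the spaces $z_{j'}/z_j$ are
independent fiber coordinates. So it suffices to show that the product $f$ of
the leading principal minors of a generic symmetric matrix $(b_{ii'})$ has log
canonical threshold at least $\frac12$. Give $b_{ii'}$ the weight $(i-i')^2$.
The term of highest weight in $f$ is $\pm\prod_k\prod_{i\le k}b_{i,k+1-i}$,
and all its exponents are at most $2$. Semicontinuity of thresholds \cite{DK}
gives the bound at the origin, and homogeneity gives it everywhere.
\end{proof}

We come to the main result of this section.

\begin{prop}\label{extension}
{\rm(1)} Let $\Sigma'\to\Sigma$ be a smooth morphism with $\Sigma'$ affine, and
let $\cV'=\cV(X)\times_\Sigma\Sigma'$. If $\cL$ is a relatively nef line bundle
on $\cV'$, then $H^i(\cV';\cL+\varpi)=0$ for $i>0$.

{\rm(2)} If $\cL$ is a Pl\"ucker bundle on $X$, every section of $\cL+\varpi$
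on $\cV(X)$ extends to $\cV(X(w))$.
\end{prop}

\begin{proof}
By Lemma \ref{canonical}, $\cL+\varpi-K-\Delta=\cL+\sigma+A+\eta E$. This is
relatively ample for small $\eta$, which proves (1).

Since $\cV(X(w))$ is normal, for (2) it is enough to extend sections when one
letter $k$ is appended, giving $X^+\supset X=D_{l+1}$. If $k\notin J$, neither
self--duality nor $\varpi$ involves $z_k$, and we pull the section back. Let
$k\in J$. On $\cV(X^+)$ take
$\Delta=\sum_{i\le l}D_i-A+(\frac12-\eta)E$, with $A$ pulled back from $X$. Then
\[
\cL+\varpi-D_{l+1}-K-\Delta=\cL+\sigma+A+\eta E .
\]
If $\sigma+A$ is relatively ample, then $H^1(\cL+\varpi-D_{l+1})=0$ and we are
done.

If $k$ is a symplectic end, then $\Lambda_k+A$ is already ample on $X^+$.
Otherwise we claim that a point of $X$ and a form $B$ leave only finitely many
choices for the new lattice $z_k$. This makes $A$ relatively ample. If $k$ is
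not an end, then $z_k=z_{\kappa-k}^\perp$ is determined. If $k=p$ is an
orthogonal end, the choices form a closed subset of
$\mathbb P(z_{k+1}/z_{k-1})$. Were this the whole line, the symmetric form
$B_p$ would vanish on $z_{k+1}$. That is impossible, because $z_k$ is its own
$B_p$--annihilator.
\end{proof}

\section{Generation and DFT--Injectivity}

\begin{prop}\label{line}
Take the chain of Lemma \ref{chain}, or a refinement of it, and a nef line
bundle $\cL$ on the corresponding flag manifold of $K$. Then $\cL+\varpi$ is
acyclic. If $\cL$ is a sum of bundles $\det(W_i^a)^*$, then $\cL+\varpi$ is
good.
\end{prop}

\begin{proof}
In the second statement we may assume by duality that only indices $i\le e$
occur. We will use that a projective surjection $Y'\to Y$ induces injections on
the cohomology of line bundles. To see this, cut $Y'$ down to the dimension of
$Y$, resolve, and use the trace map, $Y$ being smooth.

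\smallskip\noindent
{\em Step 1: Lattices.}
Grade $W((t))$ by giving $t^jW^a$ the degree $a+j+1$ modulo $m$. Let
$\mathbb V$ be the part of degree $0$ and let $u=t^m$. A graded
$\C[[t]]$--lattice $L$ amounts to the lattices $t^{-a}L^a\subset\mathbb V$,
$0\le a<m$. Say that $z\in\Fl$ contains $L$ if these are members of $z$.
Choose $z^\circ$ to contain $L_0=W[[t]]$, with $z^\circ_0=L_0^0$. Every $z$
contains a unique $L_i(z)$ whose graded dimension relative to $L_0$ is that of
$W_i$. It occupies the index $\dim W_i^0$ and, if $m=2$, the index
$\dim W^0+\dim W_i^1$. We have
$L_0(z)\subset\dots\subset L_r(z)=t^{-1}L_0(z)$.

Consider sequences of flags $z^\circ=\zeta_0,\zeta_1,\dots,\zeta_e$ such that
\[
L_j(\zeta_i)=L_j(\zeta_{i-1})\quad\text{for }h(i)\le j<i,
\]
and put $L_i=L_i(\zeta_i)$. By induction $\zeta_i$ contains
$L_{h(i)},\dots,L_i$. Hence
\begin{equation}\label{lattices}
L_0\subset L_1\subset\dots\subset L_e,\qquad tL_i\subset L_{h(i)} .
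\end{equation}
Every chain (\ref{lattices}) with these graded dimensions arises, because
$L_{h(i)}\subset\dots\subset L_i\subset t^{-1}L_{h(i)}$ lie in a common flag.
If there is a form, add a last flag $\zeta$, subject only to containing
$L_{r-e},\dots,L_e$. By (\ref{half}), $\zeta_e$ contains these too. At each
stage the new flag ranges over a product of ordinary complete flag manifolds.
So the sequences are parametrized, surjectively, by a Bott--Samelson variety
$X$. Replacing $W_i$ by $L_i/L_0$ turns a sum of bundles $\det(W_i^a)^*$ into a
Pl\"ucker bundle on $X$.

Let $S\subset\s$ be the image of $Y$. It is closed and consists of nilpotent
elements. For $\xi\in S$, Lusztig's map
\[
\iota_\xi:W\to W((t))/L_0,\qquad
w\mapsto(t-\xi)^{-1}w=\sum_{j\ge0}t^{-j-1}\xi^jw,
\]
is a graded embedding with $t\iota_\xi=\iota_\xi\xi$. So a point of $Y$ gives a
chain (\ref{lattices}) with $L_i/L_0=\iota_\xi(W_i)$. As $\iota_\xi$ is
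polynomial in $\xi$,
\begin{equation}\label{pluecker}
\text{Pl\"ucker coordinates of $L_i^a$ are $\C[\s]$--combinations of those of
$W_i^a$.}
\end{equation}

\smallskip\noindent
{\em Step 2: The groups without a form.}
Here $e=r$, and every nef $\cL$ is a sum of bundles $\det(W^a_i)^*$. The
determinant $f$ of the residue map $L_r/L_0\to W$ is a Pl\"ucker monomial. On
$X_f=\{f\ne0\}$ this map carries $t$ and the $L_i/L_0$ to a point
$(\xi,W_\bullet)$ of $Y$, and its inverse is $\iota_\xi$. Thus $X_f\to Y$ is
projective and surjective. Cohomology on $X_f$ is the direct limit, under
multiplication by $f$, of the cohomology of Pl\"ucker bundles on $X$. The
assertions follow from Lemma \ref{BS} and (\ref{pluecker}), since $f$ becomes
$1$ on $Y$.

\smallskip\noindent
{\em Step 3: Vanishing when there is a form.}
Consider bilinear forms $b$ on $W((t))$ that vanish on a lattice, pair degree
$a$ with degree $\tau-a$, and satisfy $b(y,x)=\varepsilon b(x,y)$ and
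$b(tx,y)=\delta b(x,ty)$. The formula $B(x,y)=b(x,t^\tau y)$ identifies them
with the elements of $\mathcal B$, for the signs in (\ref{table}). Let
$\kappa=\dim W^0$ if $\tau=0$ and $\kappa=n$ if $\tau=1$. Let $J_0$ be the
periodic set of indices occupied by $L_{r-e},\dots,L_e$. Then the conditions
$\zeta_k^\perp=\zeta_{\kappa-k}$ on the members of $\zeta$, for $k\in J_0$,
say that $L_i^\perp=L_{r-i}$ for $r-e\le i\le e$.

Around each orthogonal end take the smallest interval with endpoints in $J_0$,
so that $J_0\subset J$. The largest elements of $J_0$ not exceeding the two
ends belong to $L_d$ and $L_e$ if $m=1$, to $L_d^0$ and $L_d^1$ if
$(m,\tau)=(2,0)$, and to $L_e^0$ and $L_e^1$ if $\tau=1$. So the bundle
$\varpi$ of \S4 is that of (\ref{table}), with $L_i/L_0$ in place of $W_i$.

On $\cV(X)$ we have $L_e=L_{r-e}^\perp\subset L_0^\perp$. The space
$T=L_0^\perp/L_0$ has the graded dimension of $W$ and carries a nondegenerate
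form. It depends only on $b$, so it is a vector bundle on $\Sigma$. Let
$\Sigma'\to\Sigma$ be the bundle of graded isometries $W\to T$. It is smooth
over $\Sigma$ and affine. On $\cV'=\cV(X)\times_\Sigma\Sigma'$, transport $t$,
the $L_i/L_0$ and their annihilators to $W$. By (\ref{lattices}) and
(\ref{half}) this gives a self--dual chain together with an element $\xi$ that
satisfies all the conditions of Lemma \ref{chain}. The variety of such pairs
has $Y$ as a connected component. So we obtain a morphism $\pi$ to $Y$ from a
union of components of $\cV'$.

For $\xi\in S$ define
\[
\beta(x,y)=\operatorname{Res}_{t=0}\langle x(t),y(\delta t)\rangle\,dt,
\qquad b_\xi(x,y)=\beta(x,(t-\xi)y).
\]
The form $\beta$ has symmetry sign $\varepsilon\delta$, and the adjoints of $t$
and $\xi$ are $\delta t$ and $\delta\xi$. Hence $b_\xi$ is one of our forms.
For it $L_0^\perp=(t-\xi)^{-1}L_0$, and $\iota_\xi:W\to T$ is an isometry.

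The lattices attached to a point of $Y$ therefore satisfy
$L_i^\perp=L_{r-i}$. They can be completed to a self--dual flag $\zeta$: in a
pair of mirror gaps of $J_0$ choose mutually dual flags, and in a gap around a
symplectic end choose a self--dual flag. It follows that
\[
\{(x,\xi)\in X\times S:\ \zeta(x)\text{ is self--dual for }b_\xi\}
\]
has an irreducible component $Y'$ that is mapped onto $Y$ by
$(x,\xi)\mapsto\pi(x,b_\xi,\iota_\xi)$. This map is projective. So pull--back
along it is injective on $H^i(Y;\cL+\varpi)$. For $i>0$ it factors through
zero, by Proposition \ref{extension}(1). This proves acyclicity.

\smallskip\noindent
{\em Step 4: Generation.}
Now $\cL$ is a Pl\"ucker bundle on $X$. By flat base change, the sections of
$\cL+\varpi$ on $\cV'$ are generated over $\C[\Sigma']$ by those on $\cV(X)$.
The map $Y'\to\Sigma'$ factors through $S$. In view of (\ref{pluecker}) it is
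enough to show that each section on $\cV(X)$ becomes a $\C[S]$--combination of
Pl\"ucker monomials on $Y'$, or on a projective cover of $Y'$.

Let $\gamma_\xi=(1-\xi/t)^{1/2}$. It is unipotent, has degree $0$, and is
polynomial in $\xi/t$. Since $\xi/t$ is self--adjoint for $\beta$,
\[
b_\xi(x,y)=b_0(\gamma_\xi x,\gamma_\xi y).
\]
So for $(x,\xi)\in Y'$ the flag $\gamma_\xi\zeta(x)$ is self--dual for the
fixed form $b_0$.

Let $\mathcal G$ be the simply connected loop group of $b_0$: a symplectic,
spin or ramified special unitary group. The self--dual chains $(z_k)_{k\in J}$
form finitely many $\mathcal G$--orbits, with parahoric stabilizers
(\cite{BT}; see also \cite{PR}). They are thus covered by the images of
countably many Schubert varieties of $\mathcal G$. Being irreducible, $Y'$ maps
into one of these images. Let $Z'$ be the bundle, over that Schubert variety,
of all completions of the chain to a full flag. The Pl\"ucker monomials of
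$\varpi$ span a nonzero invariant space of sections on the affine flag variety
of $\mathcal G$. By affine Borel--Weil they span $H^0(Z';\varpi)$. After
replacing $Y'$ by a projective cover, we may lift
$(x,\xi)\mapsto\gamma_\xi\zeta(x)$ to a morphism $Y'\to Z'$.

For large $w$ we now have a morphism
\[
\psi:X\times S\times Z'\to\cV(X(w)),\qquad
(x,\xi,z)\mapsto(x,\gamma_\xi^{-1}z,b_\xi),
\]
through which $Y'\to\cV(X)\subset\cV(X(w))$ factors. The choice of $w$ did not
involve the truncation of $\mathcal B$, so we may take that truncation to be
valid for $X(w)$. Extend the given section by Proposition \ref{extension}(2)
and pull it back by $\psi$.

The linear maps $\gamma_\xi$ identify $\psi^*\varpi$ with
$\mathcal N\boxtimes\varpi$ for some line bundle $\mathcal N$ on the affine
variety $S$. They identify the $\C[S]$--span of the Pl\"ucker monomials of
$\gamma_\xi^{-1}z$ with the tensor product of $H^0(S;\mathcal N)$ and the span
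of those of $z$. By the K\"unneth formula our section lies in
\[
H^0(X;\cL)\otimes H^0(S;\mathcal N)\otimes H^0(Z';\varpi).
\]
By Lemma \ref{BS} and the choice of $Z'$, it is a $\C[S]$--combination of
Pl\"ucker monomials. Restriction to $Y'$ completes the proof.
\end{proof}

In the last three lines of (\ref{table}), $K$ has {\em orthogonal factors}
$SO(W^a)$. We ignore those with $\dim W^a\le2$, which act trivially on $C_0$.
In the others we use coordinates $(\lambda_1,\dots,\lambda_s)$ relative to a
maximal isotropic flag that refines the chain. The dual determinant of its
$k$--th member has weight $\mathbf 1_k=(1,\dots,1,0,\dots,0)$. Call the factor
{\em Lagrangian} if $2\dim W_d^a=\dim W^a$. In a factor that is not Lagrangian,
we can and do choose the flag so that $\lambda_s\ge0$.

\begin{thm}\label{irred}
Let $G_0$ be classical. The bundle $\F_\lambda\to C_0$ is good in each of the
following cases.

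{\rm(1)} $\lambda-\varpi$ is dominant, and its coordinates in the orthogonal
factors, if there are any, are nonnegative integers.

{\rm(2)} $\lambda-\varpi$ is $1$--positive.
\end{thm}

\begin{proof}
Put $\chi=\lambda-\varpi$. Suppose first only that
\begin{equation}\label{weak}
\text{$\chi$ is dominant, with integer coordinates in the non--Lagrangian
orthogonal factors.}
\end{equation}
Refine the chain to complete flags, with one exception. In an orthogonal
factor, go beyond $W_d^a$ only up to the last $k$ with $\chi_k>0$. By the
Borel--Weil theorem for the Levi factor, $\F_\lambda$ is the derived direct
image of the line bundle of weight $\lambda$ on the refined flag manifold. It
is enough to treat that line bundle.

If $k>\dim W_d^a$, the refinement replaces a summand
$\mathbf 1_{\dim W_d^a}$ of $\varpi$ by $\mathbf 1_k$. Since
$\chi-\mathbf 1_k$ is dominant with nonnegative coordinates in that factor, our
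hypotheses persist. Proposition \ref{line} now shows that $\F_\lambda$ is
acyclic under (\ref{weak}), and good under (1).

For (2) we work on a spin cover of $K$. Weights of spin representations pair
with coroots to $0$ or $\pm1$. Tensor $\F_\lambda$ with the spin representation
of each orthogonal factor in which $\chi$ is half--integral and $\chi_s>0$.
The weight of each constituent is $\lambda$ plus a weight of that
representation. Hence we may assume that $\chi$ is dominant, and that each
orthogonal factor is of one of two kinds. Either the coordinates of $\chi$
there are nonnegative integers, or the factor is Lagrangian, $\chi$ is
$1$--positive there, and $\chi_s<0$.

Use induction on the sum of the numbers $-2\chi_s$ over the factors of the
second kind. If there are none, apply (1). Otherwise let
$\omega=(\frac12,\dots,\frac12,-\frac12)$ in one of them. Then $\chi-\omega$
satisfies the same assumptions, because
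$\chi_{s-1}-\chi_s-1\ge\chi_{s-1}+\chi_s\ge1$. So
$\F_{\lambda-\omega}\otimes H^0(C_0;\F_\omega)$ is good. It has $\F_\lambda$ as
a quotient. As $\chi-\omega$ is still $1$--positive in that factor, all its
constituents satisfy (\ref{weak}) and are acyclic. Thus the quotient map is
surjective on $H^0(Y;\cdot)$, and $\F_\lambda$ is good.
\end{proof}

\begin{thm}\label{main}
Let $D$ be any flag domain of the simple group $G_0$, and let $\E\to D$ be a
homogeneous holomorphic vector bundle. Suppose that
$\F=\E^*|_{C_0}\otimes\omega_{C_0}$ is $c(G_0)$--positive, with $c(G_0)$ as in
{\rm(\ref{constants})}. Then $H^p(D;\cO(\E))=0$ for $p<q$, and
\[
\cP:H^q(D;\cO(\E))\to H^0(\MD;\cO(\E'))
\]
is injective. For classical $G_0$ it suffices that each constituent of $\F$
satisfy one of the conditions of Theorem \ref{irred}.
\end{thm}

\begin{proof}
The last statement follows from Theorem \ref{irred} and Proposition
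\ref{reduction}. By (\ref{table}), the pairings of $\varpi$ with simple coroots
are at most $0,1,2,2,4$ in the first five lines of (\ref{constants}). So
condition (1) holds in the first three lines and condition (2) in the next two.

Let $G_0$ be exceptional and let $\alpha$ be a simple root of $K$. For a coroot
of a simple Lie algebra with Coxeter number $\mathsf h$, the sum of the
positive eigenvalues in the adjoint representation is at most
$2(\mathsf h-1)$. So the sum of the positive eigenvalues of $\alpha^\vee$ on
$\s$ is at most $58$ if $G_0$ is complex or $\theta$ is inner. For the two
remaining forms of $E_6$, $\alpha^\vee$ is a sum of at most two coroots, and
the bound is $44$. Thus every constituent of $\wedge^rM\otimes\F$ is
$(-1)$--positive. By Bott's theorem it has no higher cohomology, and
(\ref{diagonal}) holds.
\end{proof}

\begin{cor}\label{dichotomy}
Let $G_0$ be locally $SU(a,b)$, $Sp(a,b)$, $SO^*(2k)$, $SL_k(\C)$ or
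$SL_k(\mathbb H)$. Suppose that $\E|_{C_0}$ is irreducible, e.g., that $\E$ is
a line bundle. Then $\cP$ is injective if and only if $\E'\ne0$ or
$H^q(D;\cO(\E))=0$.
\end{cor}

\section{Transforms with a Kernel}

Corollary \ref{dichotomy} does not extend to any other classical family. The
obstruction comes from infinitesimal deformations of $C_0$ that are not induced
by $G$. Such deformations are studied in \cite[Part IV]{FHW}.

\begin{thm}\label{counter}
Let $G_0$ be one of $SL_{k+2}(\R)$, $Sp_{2k+2}(\R)$, $SO(2,2k+1)$,
$Sp_{2k+2}(\C)$ and $SO_{4k+1}(\C)$, where $k\ge1$. There are a flag domain
and a homogeneous line bundle with $\E|_{C_0}\cong\omega_{C_0}$ for which
$\cP$ is neither zero nor injective.
\end{thm}

\begin{proof}
In each example $Q$ will be $\theta$--stable. Then $D$ is measurable, and
coherent sheaves on $D$ have no cohomology in degree $q+1$ \cite{SW}. So
$H^q(D;\cO(\E))$ maps onto $H^q$ of the first infinitesimal neighborhood of
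$C_0$. Since $H^{q-1}(C_0;\omega_{C_0})=0$, the latter is an extension of the
line $\E'_{C_0}$ by $H^0(C_0;N)^*\otimes\E'_{C_0}$. In particular $\cP\ne0$.

Suppose that $\cP$ is injective, and let $R\ne0$ be a $K$--submodule of
$H^0(C_0;N)$. By averaging Dolbeault representatives over $K_0$, we find
$R^*\otimes\E'_{C_0}$ in $H^q(D;\cO(\E))$. Apply $\cP$ and expand in a Taylor
series at $C_0$. Since $\s$ is self--dual, this gives a nonzero
$K$--equivariant polynomial map $\phi:\s\to R$. If $\theta$ acts on $\E$, we
include it in the averaging. As it acts by $-1$ on both $N$ and $\s$, we may
then take $\phi$ odd. The map $\phi$ is determined by its restriction to a
Cartan subspace $\mathfrak a\subset\s$, and there its values are fixed by the
centralizer $Z_K(\mathfrak a)$. In each case we find an $R$ for which this is
impossible.

For $SL_n(\R)$, $n\ge3$, let $Q$ stabilize $\ell\subset\ell^\perp$, where
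$\ell$ is an isotropic line, and let $\E=\ell^{\,n-2}$. The cycle is a quadric
and $N=\operatorname{Hom}(\ell,W/\ell)$. Its sections contain
$\mathfrak{sl}(W)\supset R=\wedge^2W$. The diagonal sign matrices in
$Z_K(\mathfrak a)$ fix no nonzero vector of $R$.

For $Sp_{2n}(\R)$, $n\ge2$, let $Q$ stabilize a line $\ell\subset W^0$ and the
Lagrangian $\ell\oplus(\ell^\perp\cap W^1)$, and let $\E=\ell^{\,n}$. Then
$C_0=\mathbb P(W^0)$, and $N$ has the direct summand $(\ell\otimes W^0)^*$.
Take $R=\wedge^2(W^0)^*$. Again the sign matrices fix no nonzero vector.

For $SO(2,2k+1)$ let $Q$ stabilize a maximal isotropic space $\ell\oplus U$,
with $\ell\subset W^0=\C^2$ and $U\subset W^1$, and let
$\E=\det(\ell\oplus U)^k$. Then $N=\ell^*\otimes W^1/U$ contains the trivial
bundle $\ell^*\otimes U^\perp/U$. So we may take for $R$ the character
$\ell^*$ of $SO_2$. But $Z_K(\mathfrak a)$ has an element whose
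$SO_2$--component is $-1$.

For the two complex groups let $Z=Z_1\times Z_1$, with $C_0$ the diagonal and
$\E=\omega_{Z_1}^{1/2}\boxtimes\omega_{Z_1}^{1/2}$. Then $N=TZ_1$, and $\theta$
acts by exchanging the factors. In the symplectic case take
$Z_1=\mathbb P(W)$, and let $R\subset\mathfrak{sl}(W)$ be the primitive part of
$\wedge^2W$. In the orthogonal case let $Z_1$ be the variety of maximal
isotropic subspaces. It is homogeneous under $SO_{4k+2}(\C)$, so we may take
$R=W$. In both cases the Weyl group element $-1$ acts trivially on the zero
weight space of $R$. Hence $\phi$ is even as well as odd, a contradiction.
\end{proof}

\end{document}
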